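# Sharp restriction of eigenfunctions on compact symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a symmetric space of compact type, of dimension $d$ and rank $r\ge5$. We prove the sharp bound $N^{(d-2)/2-k/p}$, for all $p\ge 2$, for the restriction of Laplace eigenfunctions of frequency $N$ to $k$-dimensional submanifolds of a maximal flat. This was known for compact Lie groups and for products of rank-one spaces of dimension at least three. In ranks $2,3,4$ we determine exactly the spaces on which the bound holds up to $N^\varepsilon$. On products of rank-one spaces we also prove the sharp bound for arbitrary submanifolds, not contained in a flat, of dimension up to about $d/4$.

## 1. Introduction

Let $M$ be a Riemannian symmetric space of compact type, of dimension $d$ and rank $r\ge 2$. Let $\Delta f=-N^2f$ with $N\ge1$, and let $S$ be a compact $k$-dimensional submanifold. We study the estimate
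$$\|f\|_{L^p(S)}\lesssim N^{\frac{d-2}{2}-\frac kp}\|f\|_{L^2(M)},\qquad 2\le p\le\infty. \tag{1}$$

### Known results

On a general compact manifold, with $k\le d-3$, Burq–Gérard–Tzvetkov [BGT] and Hu [Hu] proved (1) with $(d-1)/2$ in place of $(d-2)/2$.

Y. Zhang proved (1) when $S$ lies in a maximal flat and $r\ge5$, and with a loss $N^\varepsilon$ when $2\le r\le4$, for two families of spaces:

* compact simple Lie groups [Z1];
* products of rank-one spaces, each of dimension at least $3$ [Z2].

With two-dimensional factors, the bound in [Z2] loses a power of $N$ for $p<4$. That paper asks for the sharp bound in this case. It also asks for sharp bounds on submanifolds not contained in a flat.

On general symmetric spaces, Marshall [Ma] proved restriction bounds to maximal flats for *joint* eigenfunctions with *regular* spectral parameter. A Laplace eigenspace also involves singular parameters. A pointwise bound for spherical functions covering all parameters is proposed in [Z3]; see [BMMP] for the noncompact case. We do not use such a bound.

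On standard tori of dimension $d\ge5$, C. Zhang and Zhu [ZZ] proved (1) at $p=2$, up to $N^\varepsilon$, for all submanifolds with $k\le(d-3)/2$.

### New results

Call a positive Borel measure $\sigma$ on $M$ *$k$-dimensional* if $\sigma(B(x,s))\le s^k$ for all $x$ and all $s>0$. Here $k\ge0$ is real. The volume measure of $S$ is a constant multiple of such a measure. We say that (1) holds for $\sigma$ if it holds with $L^p(\sigma)$ on the left.

**Theorem 1.** *Let $M$ be any symmetric space of compact type. Let $\sigma$ be a $k$-dimensional measure supported in a maximal flat, $0\le k\le r$.*

*(a) If $r\ge5$, then (1) holds for $\sigma$.*

*(b) If $2\le r\le4$, then (1) holds for $\sigma$ with an extra factor $C_\varepsilon N^{\tau+\varepsilon}$, for every $\varepsilon>0$. In terms of the universal cover $\widetilde M$,*
$$\tau=\begin{cases}\frac12,&\widetilde M=S^2\times S^2,\\[2pt] \frac14,&\widetilde M=(S^2)^3,\ \ SU(3)/SO(3),\ \text{ or }\ S^2\times X\text{ with }X\ne S^2\text{ of rank one},\\[2pt] 0,&\text{otherwise.}\end{cases}$$

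**Theorem 2.** *Let $M$ be a product of $r\ge5$ compact rank-one symmetric spaces, of dimensions $2\le d_1\le\dots\le d_r$. If*
$$4k<d_1+\dots+d_{r-4},$$
*then (1) holds for every $k$-dimensional measure on $M$. In particular, it holds for every compact $k$-dimensional submanifold.*

The irreducible factors may be scaled arbitrarily in both theorems. Call the metric *rational* if all eigenvalues lie in $c\mathbb Z$ for some $c>0$. This is automatic for irreducible $M$, and it holds for the metrics in [Z2].

**Proposition 3 (sharpness).**

*(a) For a rational metric, the exponent in (1) cannot be lowered, for any submanifold $S$ and any $p$.*

*(b) When $\tau>0$, it cannot be lowered for $p=2$ and $S$ a maximal flat.*

*(c) On $(S^3)^r$, $r\ge4$, estimate (1) fails for $p=2$ and $S=(S^3)^{r-4}\times\{\mathrm{pt}\}$. Thus Theorem 1(a) is false for $r=4$, and Theorem 2 is false for $k=d_1+\dots+d_{r-4}$.*

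For example, take $p=2$ and a maximal flat in $(S^2)^r$, $r\ge5$. The exponent in [Z2] is $3r/4-1$, and the general exponent of [BGT] is $(r-1)/2$. Theorem 1 gives the sharp exponent $r/2-1$. We do not claim that the factor $4$ in Theorem 2 is optimal.

The main step for Theorem 1 is Proposition 4, a bound for the Fourier coefficients of spherical functions that is uniform in the spectral parameter. These coefficients can be too large for (1), but only near a bounded number of rational hyperplanes, and few lattice points on a sphere lie there. Theorem 2 is proved by the circle method, which was introduced for eigenfunction bounds by Bourgain [B1].

We write $e(t)=e^{2\pi it}$ and $\|t\|=\operatorname{dist}(t,\mathbb Z)$. Implicit constants depend only on $M$, $k$ and $\varepsilon$, and on $S$ when a submanifold is given.

## 2. Reductions

### The metric

By lifting to the finite universal cover, we may assume that $M=\prod M_i$ with each $M_i$ simply connected and irreducible. Write $\Delta=\sum c_i\Delta_i$ with $c_i>0$, where the metric on $M_i$ is normalized so that inner products of weights are rational and $\Delta_i$ has integer eigenvalues.

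There is a $\mathbb Q$-linear map $\phi:\sum\mathbb Qc_i\to\mathbb Q$ such that every $\phi(c_i)$ is a positive integer. To find it, approximate the elements of a $\mathbb Q$-basis by rationals and clear denominators. Each eigenspace of $\Delta$ is contained in an eigenspace of $\sum\phi(c_i)\Delta_i$, with comparable eigenvalue. The flats are unchanged and distances are comparable. So, for the upper bounds, we assume that the $c_i$ are positive integers.

### Spherical functions

We use standard facts from [He, Ch. V] and [HS, Part I].

Let $F$ be a maximal flat and $\mathfrak a$ its tangent space. Let $R\subset\mathfrak a^*$ be twice the restricted root system; it may be non-reduced. For $\alpha\in R$, let $m_\alpha\ge1$ be the multiplicity of the restricted root $\alpha/2$. Let $W$ be the Weyl group, $P$ the weight lattice of $R$, and $P^+$ the set of dominant weights. Put
$$m=\sum_{\alpha>0}m_\alpha=d-r,\qquad \rho=\frac14\sum_{\alpha>0}m_\alpha\alpha,\qquad J(x)=\prod_{\alpha>0}\Big|\sin\frac{\alpha(x)}2\Big|^{m_\alpha}.$$
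Then $F=\mathfrak a/\Gamma$, where $\Gamma$ is $2\pi$ times the coroot lattice. The characters of $F$ are $e^{i\mu(x)}$, $\mu\in P$. We give $M$ and $F$ total mass one.

We have $L^2(M)=\bigoplus_{\lambda\in P^+}\mathcal H_\lambda$, and $-\Delta$ acts on $\mathcal H_\lambda$ by $|\lambda+\rho|^2-|\rho|^2$. By the Weyl dimension formula,
$$d_\lambda:=\dim\mathcal H_\lambda\asymp \mathcal D(\lambda):=\prod_{\alpha>0}(1+|\langle\lambda,\alpha\rangle|)^{m_\alpha}.$$
On $F\times F$, the projection onto $\mathcal H_\lambda$ has kernel $d_\lambda\varphi_\lambda(x-y)$. The spherical function $\varphi_\lambda$ is a trigonometric polynomial with nonnegative coefficients and with frequencies in the convex hull of $W\lambda$. It satisfies $\varphi_\lambda(0)=1$ and $\int_F|\varphi_\lambda|^2J\asymp d_\lambda^{-1}$.

Let $\Lambda=\{\lambda\in P^+:|\lambda+\rho|^2-|\rho|^2=N^2\}$. Every $\lambda\in\Lambda$ has $|\lambda|\le N$. By $TT^*$ and Plancherel on $F$,
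$$\sup_{\Delta f=-N^2f}\frac{\|f\|_{L^2(F)}^2}{\|f\|_{L^2(M)}^2}=\mathcal A(N):=\max_{\mu\in P}\sum_{\lambda\in\Lambda}d_\lambda\widehat{\varphi_\lambda}(\mu). \tag{2}$$

Moreover, $f|_F$ has frequencies of size at most $N$. A smooth reproducing kernel therefore gives
$$|f(x)|^2\lesssim\int_FN^r(1+N\operatorname{dist}(x,y))^{-r-1}|f(y)|^2\,dy,\qquad x\in F.$$
Integrate this against $\sigma$, take its supremum, and interpolate. For $\sigma$ as in Theorem 1 we obtain
$$\|f\|_{L^p(\sigma)}\lesssim N^{\frac r2-\frac kp}\mathcal A(N)^{1/2}\|f\|_{L^2(M)}.$$
Theorem 1 thus reduces to
$$\mathcal A(N)\lesssim N^{d-r-2}\quad(r\ge5),\qquad \mathcal A(N)\lesssim N^{d-r-2+2\tau+\varepsilon}\quad(2\le r\le4). \tag{3}$$

## 3. Fourier coefficients of spherical functions

In this section $M$ is irreducible, of any rank $r\ge1$. We first note:

$(*)$ *If an additive subgroup $H\subset\mathfrak a^*$ does not contain $R$, then $R\setminus H$ spans $\mathfrak a^*$.*

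Indeed, reflections in roots lying in $H$ preserve $R\setminus H$, and reflections in the other roots preserve its span. That span is nonzero and $W$-invariant, so it is all of $\mathfrak a^*$.

It follows that
$$\kappa:=\min_{0\ne\xi\in\mathfrak a}\ \sum_{\alpha>0,\ \alpha(\xi)\ne0}m_\alpha\ \ge r.$$
Set $\gamma=\frac12$ if $\kappa=r$, and $\gamma=0$ otherwise. In ranks one and two, $\kappa=r$ only for the root systems $A_1$ and $A_2$ with multiplicity one. These correspond to $S^2$ and $SU(3)/SO(3)$.

**Proposition 4.** *There is a finite set $\Xi$ of nonzero vectors in the coroot lattice with the following property. For $0<\varepsilon<\frac12$, $N\ge1$, and $\lambda\in P^+$, $\mu\in P$ with $|\lambda|,|\mu|\le N$,*
$$d_\lambda\widehat{\varphi_\lambda}(\mu)\lesssim N^{d-2r}\sum_{w\in W}\sum_{\xi\in\Xi}\Big(\frac{N}{1+|(w\lambda-\mu)(\xi)|}\Big)^{\gamma+\varepsilon}.$$

### 3.1. Nonsymmetric Jacobi polynomials

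In compact form, the Cherednik operators are
$$T_\xi g(x)=-i\partial_\xi g(x)+\sum_{\alpha>0}\frac{m_\alpha}2\alpha(\xi)\frac{g(x)-g(s_\alpha x)}{1-e^{-i\alpha(x)}}-\rho(\xi)g(x),\qquad\xi\in\mathfrak a.$$
We use the following results of Opdam [Op, §§2–5], together with the identification of spherical functions with Jacobi polynomials [HS].

**(F1)** For $\nu\in\mathfrak a_{\mathbb C}^*$, the system $T_\xi G=\nu(\xi)G$ $(\xi\in\mathfrak a)$, $G(0)=1$, has a unique analytic solution $G(\nu,x)$ on a fixed neighbourhood of $x=0$. It is entire in $\nu$.

**(F2)** For $\lambda\in P$ put $\tilde\lambda=\lambda+\frac14\sum_{\alpha>0}\pm m_\alpha\alpha$, with the plus sign exactly when $\langle\lambda,\alpha\rangle>0$. Then $G_\lambda:=G(\tilde\lambda,\cdot)$ is a trigonometric polynomial. Its frequencies lie in $\lambda+\mathbb ZR$ and in the convex hull of $W\lambda$. The $G_\lambda$, $\lambda\in P$, are orthogonal in $L^2(F,J\,dx)$.

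**(F3)** For $\lambda\in P^+$ we have $\varphi_\lambda(x)=|W|^{-1}\sum_wG_\lambda(w^{-1}x)$.

**(F4)** Let $\alpha$ be a simple root, and let $\mu\in P$ satisfy $\langle\mu,\alpha\rangle>0$. Then
$$G_\mu\circ s_\alpha=(1+b)G_{s_\alpha\mu}-bG_\mu,\qquad b=\frac{m_\alpha/2+m_{2\alpha}}{\tilde\mu(\alpha^\vee)},$$
where $m_{2\alpha}=0$ if $2\alpha\notin R$.

These facts imply
$$\int_F|G_\lambda|^2J\lesssim \mathcal D(\lambda)^{-1},\qquad\lambda\in P. \tag{4}$$
Indeed, taking $L^2(J)$ norms in (F4) gives $(1+b)^2\|G_{s_\alpha\mu}\|^2=(1-b^2)\|G_\mu\|^2$. Since $b>0$, this forces $b<1$. The numbers $\tilde\mu(\alpha^\vee)$ lie in $\frac14\mathbb Z$, so $b$ is bounded away from $1$. Hence the norms are uniformly comparable along each $W$-orbit. For dominant $\lambda$, (F3) and (F4) express $\varphi_\lambda$ as a combination of the $G_\mu$, $\mu\in W\lambda$, whose coefficients sum to $1$. By orthogonality, $\min_\mu\|G_\mu\|^2\lesssim\|\varphi_\lambda\|^2\asymp d_\lambda^{-1}$. This proves (4).

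Put $u_w(x)=G(\nu,w^{-1}x)$ and $V=\sum_w|u_w|$. Since $(1-e^{-i\theta})^{-1}=\frac12-\frac i2\cot\frac\theta2$, the eigenvalue equation gives, wherever $J(x)\ne0$,
$$\partial_\xi u_w=i(w\nu)(\xi)u_w-\frac14\sum_{\alpha>0}m_\alpha\,\alpha(\xi)\cot\frac{\alpha(x)}2\,(u_w-u_{s_\alpha w})+O(|\xi|V). \tag{5}$$
The implied constant does not depend on $\nu$.

As in [Op, §6], it follows that for small $|x|$
$$|G(\nu,x)|\lesssim e^{|\operatorname{Im}\nu||x|}. \tag{6}$$
To see this, differentiate $\sum_w|u_w(tx)|^2$ for $0<t\le1$ and regular $x$. The cotangent terms contribute a nonpositive amount, because $\alpha(x)\cot(t\alpha(x)/2)\ge0$ and $\operatorname{Re}\sum_w(u_w-u_{s_\alpha w})\overline{u_w}\ge0$. Gronwall's inequality and continuity give (6).

### 3.2. A local $L^2$ bound

**Lemma 5.** *For $\lambda\in P$ and $0<s\lesssim1$,*
$$\int_{|x|\le s}|G_\lambda|^2J\lesssim s^r\,\mathcal D(\lambda)^{-1}.$$

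*Proof.* By (4), we may assume that $s$ is smaller than a fixed constant. We use a sampling argument of Plancherel–Pólya type in the spectral variable.

Let $g$ be supported in $|x|\le s$, with $\int|g|^2J=1$. Set
$$\Theta(\nu)=\int G(\nu,x)\overline{g(x)}J(x)\,dx.$$
By duality, it suffices to show that $\mathcal D(\lambda)|\Theta(\tilde\lambda)|^2\lesssim s^r$. Bessel's inequality and (4) give
$$\sum_{\mu\in P}\mathcal D(\mu)|\Theta(\tilde\mu)|^2\lesssim1. \tag{7}$$

Fix a Schwartz function $\eta$ on $\mathfrak a^*$ with $\eta(0)=1$ and compactly supported Fourier transform. Put $\Theta_1(\nu)=\Theta(\nu)\eta(s(\nu-\tilde\lambda))$. By (6) and the Paley–Wiener theorem, $\Theta_1$ tends to zero at infinity and has Fourier support in a ball of radius $O(s)$. Let $A=\max|\Theta_1|$, so that $A\ge|\Theta(\tilde\lambda)|$. By Bernstein's inequality, $|\Theta_1|\ge A/2$ on some ball of radius $c/s$.

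That ball contains a ball of comparable radius at distance $\gtrsim1/s$ from every root hyperplane. Recall that $\tilde\mu=\mu+O(1)$ and that $s$ is small. So there are $\gtrsim s^{-r}$ weights $\mu$ with $|\Theta_1(\tilde\mu)|\ge A/2$ and $|\langle\mu,\alpha\rangle|\gtrsim1/s$ for all $\alpha$. For these weights,
$$1+|\langle\lambda,\alpha\rangle|\lesssim|\langle\mu,\alpha\rangle|\,(1+s|\tilde\mu-\tilde\lambda|).$$
The decay of $\eta$ then gives $\mathcal D(\lambda)|\eta(s(\tilde\mu-\tilde\lambda))|^2\lesssim \mathcal D(\mu)$. Each such $\mu$ therefore contributes $\gtrsim \mathcal D(\lambda)A^2$ to (7). Hence $s^{-r}\mathcal D(\lambda)A^2\lesssim1$. ∎

### 3.3. A local $L^1$ bound

We decompose the alcoves in a way similar to [Ma] and [Z1].

The walls $\{\alpha(x)\in2\pi\mathbb Z\}$ triangulate $\mathfrak a$. The open stars of the vertices cover $\mathfrak a$, and the open star of a vertex $z$ meets only walls through $z$. Choose representatives $z$ for the finitely many vertices modulo $\Gamma$. Choose smooth functions $\chi_z$ whose $\Gamma$-periodizations sum to $1$, with $\chi_z$ supported in a compact neighbourhood $K_z$ of $z$ inside its open star.

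The root system $R_z=\{\alpha\in R:\alpha(z)\in2\pi\mathbb Z\}$ has rank $r$. For $x=z+y\in K_z$,
$$\Big|\sin\frac{\alpha(x)}2\Big|\asymp|\alpha(y)|\quad(\alpha\in R_z),\qquad \Big|\sin\frac{\alpha(x)}2\Big|\asymp1\quad(\alpha\notin R_z). \tag{8}$$

The chambers of $R_z$ are simplicial cones. On each of their edges choose a nonzero vector $\xi$ in the coroot lattice. The open stars of these edges cover $\mathfrak a\setminus\{0\}$. Take a subordinate smooth partition of unity $\{\omega_{z,\xi}\}$, homogeneous of degree zero. Then
$$|\alpha(y)|\asymp|y|\qquad\text{if }y\in\operatorname{supp}\omega_{z,\xi},\ \ \alpha\in R_z,\ \ \alpha(\xi)\ne0. \tag{9}$$
Let $\Xi$ be the set of all these vectors $\xi$.

From now on $\lambda\in P^+$, $|\lambda|\le N$, and $u_w$, $V$ are formed with $\nu=\tilde\lambda$. Note that $d_\lambda\lesssim N^m$ and $m-r=d-2r$.

**Lemma 6.** *For each vertex $z$ and $1/N\le s\lesssim1$,*
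$$d_\lambda\int_{B(z,s)}V\lesssim N^{m-r}(Ns)^{\gamma+\varepsilon}.$$

*Proof.* Let $\Omega$ be the set where $|\sin(\alpha(x)/2)|\ge c/N$ for all $\alpha$. The small constant $c$ is fixed in Step 2.

*Step 1: the integral over $B(z,s)\cap K_z\cap\Omega$.* For any set $Y$, Cauchy–Schwarz gives
$$d_\lambda\int_YV\lesssim N^{m/2}\Big(d_\lambda\int_YV^2J\Big)^{1/2}\Big(\int_YJ^{-1}\Big)^{1/2}. \tag{10}$$

Suppose first that $R_z\ne R$. By $(*)$, at least $r$ positive roots lie outside $R_z$. So the positive roots in $R_z$ have total multiplicity at most $m-r$. Choose linearly independent $\alpha_1,\dots,\alpha_r\in R_z$. On $Y=B(z,s)\cap K_z\cap\Omega$, (8) gives
$$J^{-1}\lesssim N^{m-2r}\prod_{j=1}^r|\alpha_j(y)|^{-1},\qquad\text{so}\qquad\int_YJ^{-1}\lesssim N^{m-2r}\log^r(2+Ns).$$
By (4), the right side of (10) is $O(N^{m-r}\log^{r/2}(2+Ns))$, which suffices.

Suppose now that $R_z=R$. By (F2), $V(z+y)=V(y)$, and clearly $J(z+y)=J(y)$. So Lemma 5 applies to balls centred at $z$. Let $Y$ be the part of $K_z\cap\Omega$ where $s'/2<|y|\le s'$ and $y\in\operatorname{supp}\omega_{z,\xi}$. It is empty unless $s'\gtrsim1/N$. Choose linearly independent roots $\alpha_1,\dots,\alpha_{r-1}$ vanishing on $\xi$. By (8), (9) and the definition of $\kappa$, on $Y$ we have
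$$J^{-1}\lesssim N^m(Ns')^{-\kappa}\prod_{j=1}^{r-1}(N|\alpha_j(y)|)^{-1}.$$
Therefore
$$\int_YJ^{-1}\lesssim N^{m-r}(Ns')^{1-\kappa}\log^{r}(2+Ns').$$
By Lemma 5, the right side of (10) is
$$\lesssim N^{m-r}(Ns')^{(r+1-\kappa)/2}\log^{r/2}(2+Ns').$$
Since $(r+1-\kappa)/2\le\gamma$, summing over $\xi$ and over $s'=s,s/2,\dots$ gives the required bound.

The $\Gamma$-translates of the sets $K_z$ cover $\mathfrak a$. So by periodicity, for *all* $s\ge1/N$,
$$d_\lambda\int_{B(z,s)\cap\Omega}V\lesssim N^{m-r}(Ns)^{\gamma+\varepsilon}(1+s)^r. \tag{11}$$

*Step 2: removing $\Omega$.* Let $\eta$ be a Schwartz function on $\mathfrak a$ with compactly supported Fourier transform and $|\eta|\ge1$ on the unit ball. The function $g(x)=u_w(x)\eta((x-z)/s)$ has Fourier support in a ball of radius $O(N)$. Hence $\|\nabla g\|_1\lesssim N\|g\|_1$.

For each root, apply the one-dimensional Sobolev inequality on the lines perpendicular to its walls. This gives
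$$\int_{\mathfrak a\setminus\Omega}|g|\le C\frac cN\big(\|g\|_1+\|\nabla g\|_1\big)\le C'c\,\|g\|_1,$$
with $C'$ independent of $c$. For small $c$ we get $\|g\|_1\le2\int_\Omega|g|$. Now apply (11) to the balls $B(z,2^js)$, $j\ge0$, and sum using the rapid decay of $\eta$. ∎

### 3.4. Proof of Proposition 4

By (F3), it suffices to estimate $d_\lambda\int_{\mathfrak a}\chi_zu_we^{-i\mu}$ for each $z$ and $w$. Split $\chi_z$ smoothly according to the size of $|x-z|$. By Lemma 6, the piece with $|x-z|\lesssim1/N$ contributes $O(N^{m-r})$, which is acceptable.

Split each remaining piece further using $\omega_{z,\xi}(x-z)$. We get cutoffs $\chi$ supported where $|x-z|\asymp s$, with $s$ dyadic, $1/N\le s\lesssim1$, and $|\nabla\chi|\lesssim1/s$.

By (8) and (9), on the support of $\chi$ every root either vanishes on $\xi$ or satisfies $|\cot(\alpha(x)/2)|\lesssim1/s$. Since $\tilde\lambda=\lambda+O(1)$, equation (5) becomes
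$$\partial_\xi u_w=i(w\lambda)(\xi)u_w+O(V/s).$$
Put $L=1+|(w\lambda-\mu)(\xi)|$, so that $L\lesssim N$. The trivial estimate, one integration by parts in the direction $\xi$, and Lemma 6 give
$$d_\lambda\Big|\int\chi u_we^{-i\mu}\Big|\lesssim N^{m-r}(Ns)^{\gamma+\varepsilon}\min\Big(1,\frac1{sL}\Big).$$
As $0<\gamma+\varepsilon<1$, the sum over dyadic $s$ is $O\big(N^{m-r}(N/L)^{\gamma+\varepsilon}\big)$. ∎

## 4. Proof of Theorem 1

We prove (3). Let $M=\prod M_i$ and fix $\mu$ with $|\mu|\le N$; other $\mu$ contribute zero to (2). The quantity $d_\lambda\widehat{\varphi_\lambda}(\mu)$ is a product over the irreducible factors. Apply Proposition 4 to each factor and expand. There are boundedly many terms, and each involves one rational vector from each $\mathfrak a_i$.

Fix one term. Its vectors are mutually orthogonal, so they extend to an orthogonal rational basis $\xi_1,\dots,\xi_r$ of $\mathfrak a$. Rescale the basis so that $n_j=(\lambda+\rho)(\xi_j)$ is an integer for all $\lambda\in P$. Then $\lambda\mapsto n$ embeds $\Lambda$ in a set
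$$Z=\Big\{n\in\mathbb Z^r:\ \sum_j a_jn_j^2=E\Big\}.$$
Here the $a_j$ are fixed positive integers and $E\lesssim N^2$. The term under consideration is at most a constant times $N^{d-2r}\Sigma$, where
$$\Sigma=\sum_{n\in Z}\prod_{j=1}^rX_j^{\gamma_j+\varepsilon},\qquad X_j=\frac N{1+|n_j-b_j|}\gtrsim1.$$
The $b_j=O(N)$ are integers, and $\gamma_j\in\{0,\frac12\}$. The number $\ell$ of indices with $\gamma_j=\frac12$ equals the number of irreducible factors with $\gamma=\frac12$.

**The case $r\ge5$.** Fix a smooth $\chi\ge0$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For integers $b$ and $L\ge1$, let
$$S_{b,L}(t)=\sum_n\chi\Big(\frac{n-b}L\Big)e(tn^2).$$
Weyl's inequality in the form [B2, Lemma 3.18] is uniform in the linear term of the phase, and hence in $b$. It states that
$$|S_{b,L}(t)|\lesssim\frac{L}{\sqrt{q\,(1+L^2|t-a/q|)}}\qquad\text{if }(a,q)=1,\ \ q\le L,\ \ \Big|t-\frac aq\Big|\le\frac1{qL}.$$
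These arcs cover the circle. Since $r>4$,
$$\int_0^1|S_{b,L}|^r\,dt\lesssim L^{r-2}\sum_qq^{1-r/2}\lesssim L^{r-2}.$$
By Hölder's inequality,
$$\#\{n\in Z:|n_j-b_j|\le L_j\text{ for all }j\}\le\int_0^1\prod_j|S_{b_j,L_j}(a_jt)|\,dt\lesssim\prod_jL_j^{1-2/r}.$$
Take $\varepsilon=\frac1{20}$, so that $\gamma_j+\varepsilon<\frac35\le1-\frac2r$. Summing over dyadic $L_j$ gives
$$\Sigma\lesssim\prod_{j=1}^r\ \sum_{1\le L_j\lesssim N}\Big(\frac N{L_j}\Big)^{\gamma_j+\varepsilon}L_j^{1-2/r}\lesssim N^{r-2}.$$
This proves the first bound in (3).

**The case $2\le r\le4$.** Here $\varepsilon$ may change from line to line. By the divisor bound for binary quadratic forms, $Z$ has $O(N^\varepsilon)$ points once all but two coordinates are fixed. Also $\sum_{|n_j|\lesssim N}X_j\lesssim N^{1+\varepsilon}$.

* If $r=4$, use $(X_1X_2X_3X_4)^{1/2}\le X_1X_2+X_3X_4$. This gives $\Sigma\lesssim N^{2+\varepsilon}$.
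* If $r=3$ and $\ell\le2$, relabel so that $\gamma_3=0$ and use $(X_1X_2)^{1/2}\le X_1+X_2$. This gives $\Sigma\lesssim N^{1+\varepsilon}$.
* If $r=\ell=3$, then $M=(S^2)^3$. Using also $X_3\le N$ gives $\Sigma\lesssim N^{3/2+\varepsilon}$.
* If $r=2$, then $\Sigma\lesssim N^{\ell/2+\varepsilon}$, and $\ell$ counts the factors $S^2$ and $SU(3)/SO(3)$.

In every case $\Sigma\lesssim N^{r-2+2\tau+\varepsilon}$. This proves (3), and with it Theorem 1. ∎

## 5. Proof of Theorem 2

The case $p=\infty$ follows from Theorem 1 with $k=0$. So it suffices to treat $p=2$. If an operator $T$ on $M$ has a smooth kernel, let $\|T\|_\sigma$ be the norm of the integral operator on $L^2(\sigma)$ with that kernel. By $TT^*$, we must show that the projection $\Pi$ onto the eigenspace satisfies
$$\|\Pi\|_\sigma\lesssim N^{d-2-k}. \tag{12}$$

### 5.1. Standard inputs

Consider a simply connected rank-one factor $M_j$, of dimension $D=d_j$. The projection onto its $n$-th eigenspace has kernel $\mathsf d(n)\varphi_n(\theta)$. Here $\theta\in[0,\pi]$ is the normalized distance, $\mathsf d$ is a polynomial of degree $D-1$, and
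$$\varphi_n(\theta)=\frac{P_n^{(\alpha,\beta)}(\cos\theta)}{P_n^{(\alpha,\beta)}(1)},\qquad\alpha=\frac{D-2}2.$$
The eigenvalue $E_j(n)=c_jn(n+\alpha+\beta+1)$ is a polynomial with integer coefficients.

For spheres, $\beta=\alpha$ and $\varphi_n(\pi-\theta)=(-1)^n\varphi_n(\theta)$. For the remaining complex, quaternionic and octonionic projective spaces, $\beta=0,1,3$ respectively, and $\alpha-\beta\ge D/4$.

By [Sz, Theorem 7.32.2], for $0\le n\le2N$,
$$\mathsf d(n)|\varphi_n(\theta)|\lesssim\begin{cases}N^{D-1}(N\theta)^{-(D-1)/2},&0<\theta\le\pi/2,\\ N^{D-1-D/4},&\theta\ge\pi/2,\ M_j\text{ not a sphere}.\end{cases} \tag{13}$$

The Laplace–Koornwinder formula [Ko] writes $\varphi_n(\theta)$ as the average of
$$\big(\cos^2\tfrac\theta2-\varrho^2\sin^2\tfrac\theta2+i\varrho\cos\phi\,\sin\theta\big)^n$$
over $(\varrho,\phi)\in[0,1]\times[0,\pi]$, for a probability measure independent of $n$. So, for $\theta\le\pi/2$, there is a probability measure $\pi_\theta$ with
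$$\varphi_n(\theta)=\int\zeta^n\,d\pi_\theta(\zeta),\qquad\operatorname{supp}\pi_\theta\subset\{|\zeta|\le1,\ |\zeta-1|\le2\theta\}. \tag{14}$$

Write $E(n)=\sum_jE_j(n_j)$ for $n\in\mathbb Z_{\ge0}^r$. A finitely supported function $\mathfrak m(n)$ defines an operator that acts by $\mathfrak m(n)$ on the $n$-th joint eigenspace. We denote this operator also by $\mathfrak m$.

**Lemma 7.** *Suppose that $\mathfrak m$ is supported where $|n|\lesssim N$, and that for some $H\ge N$*
$$|\mathfrak m(n)|\le H^{-1}\big(1+|E(n)-N^2|/H\big)^{-2}.$$
*Then $\|\mathfrak m\|_\sigma\lesssim N^{d-2-k}$.*

*Proof.* Let $\mathbf 1_l$ be the spectral projection of $\sqrt{-\Delta}$ to $[l-1,l)$, $l\ge1$. It is dominated by a smoothed projection whose kernel is $O\big(l^{d-1}(1+l\operatorname{dist}(x,y))^{-(d-1)/2}\big)$; see [So, Ch. 5] and [BGT]. Our hypothesis implies $k<(d-1)/2$. Schur's test then gives $\|\mathbf 1_l\|_\sigma\lesssim l^{d-1-k}$.

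Factoring $\mathfrak m\mathbf 1_l=\mathbf 1_l\,\mathfrak m\,\mathbf 1_l$ through $L^2(M)$, we get
$$\|\mathfrak m\|_\sigma\lesssim N^{d-1-k}\sum_l\ \sup_{l-1\le\sqrt{E(n)}<l}|\mathfrak m(n)|.$$
Since $|E(n)-N^2|\ge N|\sqrt{E(n)}-N|$, the sum is $O(H^{-1}(1+H/N))=O(1/N)$. ∎

### 5.2. The arcs

Let $X$ be an integer with $X\asymp N$ and $X\ge C_0N$, where $C_0$ is large in terms of the polynomials $E_j$. We construct a partition of unity on $\mathbb R/\mathbb Z$,
$$1=\sum_{q\le4X}\ \sum_{\substack{a\bmod q\\(a,q)=1}}\psi_{a/q}(\,\cdot-a/q),$$
with $0\le\psi_{a/q}\le1$ and $\psi_{a/q}(t)$ supported in $|t|\le1/(qX)$.

For $q\le X$ put $\psi_{a/q}(t)=\psi(qXt)$. Here $\psi$ is a smooth function with values in $[0,1]$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. These arcs are disjoint. By Dirichlet's theorem, any point at which these functions do not sum to $1$ lies within $1/(4qX)$ of a reduced fraction with $X<q\le4X$. Distribute the remainder measurably among those fractions.

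For all $q\le 4X$ and $|y|\lesssim N^2$,
$$\Big|\int\psi_{a/q}(t)e(ty)\,dt\Big|\lesssim\frac1{qN}\Big(1+\frac{|y|}{qN}\Big)^{-2}. \tag{15}$$
For $q\le X$ this follows from smoothness. For $q>X$ it is the trivial bound.

### 5.3. Decomposition in one factor

Fix $a/q$ and a factor $M_j$ of dimension $D$. Expand
$$e(aE_j(n)/q)=\sum_{b\bmod q}g_b\,e(bn/q).$$
The coefficients are normalized quadratic Gauss sums, so $|g_b|\lesssim q^{-1/2}$. Split this sum into $O(\log2q)$ pieces $h(n)$, and give each piece an exponent $v\in[0,1]$:

* The *central* piece consists of the at most two terms with $\|2b/q\|=0$. It has $v=1$.
* For dyadic $\delta\in[1/q,1/2]$, take the terms with $\delta/2<\|2b/q\|\le\delta$. There are $O(q\delta)$ of them. Define $v$ by $q^{-v/2}=\min(1,q^{1/2}\delta)$.

Every piece satisfies
$$|h(n)|\lesssim q^{-v/2}\log 2q. \tag{16}$$
If $v>0$, this follows by counting terms. If $v=0$, note that $h$ is the convolution on $\mathbb Z/q\mathbb Z$ of a unimodular function with a sum of at most four modulated Dirichlet kernels.

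Let $\chi$ be the cutoff from Section 4.

**Lemma 8.** *Let $|t|\le1/(qX)$, and put $Q=q(1+N^2|t|)$, so that $Q\lesssim N$. For each piece $h$, the kernel*
$$K(\theta)=\sum_{n\ge0}\chi(n/N)\,e(tE_j(n))\,h(n)\,\mathsf d(n)\varphi_n(\theta)$$
*satisfies $|K(\theta)|\lesssim N^D\,Q^{-v/2}N^{-(1-v)D/4}$ for all $\theta$.*

*Proof.* Since $D\ge2$, we have $N^{-D/4}\lesssim Q^{-1/2}$. By Parseval on $\mathbb Z/q\mathbb Z$ and $q\lesssim N$, the sum $\sum_{0\le n\le2N}|h(n)|$ is always $O(N)$. For a noncentral piece it is $O(N\delta^{1/2})$.

Suppose $\theta\ge\pi/2$. If $M_j$ is not a sphere, (13) gives $|K|\lesssim N^{D-D/4}$, which suffices. If $M_j$ is a sphere, replace $\theta$ by $\pi-\theta$ and $h(n)$ by $(-1)^nh(n)$. This shifts each frequency $s=b/q$ by $\frac12$ and does not change $\|2s\|$.

We may therefore assume $\theta\le\pi/2$. By (14), each frequency $s$ of $h$ contributes $O(q^{-1/2})$ times an average of the sums
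$$\Sigma(s,\zeta)=\sum_{n\ge0}\chi(n/N)\,\mathsf d(n)\,\zeta^n\,e(tE_j(n)+sn).$$

*The central piece.* The amplitude $\chi(n/N)\mathsf d(n)|\zeta|^n$ has supremum and total variation $O(N^{D-1})$. We have $|t|\le1/N$. So partial summation and van der Corput's second derivative test give
$$|\Sigma(s,\zeta)|\lesssim N^{D-1}\min(N,|t|^{-1/2}).$$
Hence $|K|\lesssim N^DQ^{-1/2}$, as required.

*A noncentral piece.* We claim that
$$|K(\theta)|\lesssim N^{D-1/2}(N\delta)^{-(D-2)/2}. \tag{17}$$
This suffices. Indeed, $\delta\ge q^{-(1+v)/2}$ gives $N\delta\gtrsim N^{(1-v)/2}$. The right side of (17) is then $O(N^DN^{-v/2}N^{-(1-v)D/4})$, and $Q\lesssim N$.

Let $c$ be a small constant. If $\theta\ge c\delta$, then (17) follows from (13) and the bound $\sum|h(n)|\lesssim N\delta^{1/2}$.

If $\theta<c\delta$, then $\zeta=|\zeta|e(y)$ with $|y|\le\delta/100$. We also have $\|s\|>\delta/4$. By the choice of $C_0$, $|tE_j'(n)|\le1/(100q)\le\delta/100$ for $0\le n\le2N$. So the phase $\Phi(n)=tE_j(n)+(s+y)n$ satisfies
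$$\|\Phi'\|\ge\delta/8,\qquad|\Phi''|\lesssim\delta/N,\qquad\Phi'''=0.$$

Split $\Sigma(s,\zeta)$ smoothly into the range $n\lesssim1/\delta$ and dyadic ranges $n\asymp Y$, with $1/\delta\le Y\lesssim N$. The first range contributes $O(\delta^{-D})$. On a dyadic range, the $i$-th derivative of the amplitude is $O(Y^{D-1-i})$, uniformly in $0<|\zeta|\le1$. Poisson summation and $D+1$ integrations by parts bound its contribution by $O(Y^D(Y\delta)^{-D-1})$. Thus $|\Sigma(s,\zeta)|\lesssim\delta^{-D}$.

Summing over the $O(q\delta)$ frequencies,
$$|K|\lesssim q^{1/2}\delta^{1-D}\lesssim N^{D-1/2}(N\delta)^{-(D-1)}.$$
Since $N\delta\gtrsim1$, this gives (17). ∎

### 5.4. Summation

If $E(n)=N^2$, then every $n_j\le N$. So $\Pi$ has multiplier
$$\prod_j\chi(n_j/N)\int_0^1e\big(t(E(n)-N^2)\big)\,dt.$$
Insert the decompositions of §5.2 and §5.3. Each fraction $a/q$ produces $O(\log^r2q)$ terms. Up to a unimodular constant, each has the form
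$$\mathfrak m(n)=\int\psi_{a/q}(t)\,e(-tN^2)\prod_{j=1}^r\chi(n_j/N)\,e(tE_j(n_j))\,h_j(n_j)\,dt.$$
Let $v_j$ be the exponent of $h_j$. Fix $0<\eta\le1$ with $4k+\eta d\le d_1+\dots+d_{r-4}$. We claim that
$$\|\mathfrak m\|_\sigma\lesssim q^{-2-\eta/2}(\log2q)^r\,N^{d-2-k}. \tag{18}$$

If $\sum v_j\ge4+\eta$, this follows from (15), (16) and Lemma 7 with $H=qN$.

Suppose that $\sum v_j<4+\eta$. By Lemma 8, the kernel of $\mathfrak m$ is bounded by a constant times
$$N^d\int_{|t|\le1/(qX)}\prod_jQ^{-v_j/2}N^{-(1-v_j)d_j/4}\,dt.$$
Since $Q^{1/2}\lesssim N^{d_j/4}$, this bound remains valid if the $v_j$ are increased within $[0,1]$. As $r\ge5$, we can increase them until $\sum v_j=4+\eta$. Then $\sum(1-v_j)=r-4-\eta$, and so
$$\sum_j(1-v_j)d_j\ge d_1+\dots+d_{r-4}-\eta\, d_{r-4}\ge4k.$$
The kernel is therefore bounded by a constant times
$$N^{d-k}\int_{\mathbb R}\big(q(1+N^2|t|)\big)^{-2-\eta/2}\,dt\lesssim q^{-2-\eta/2}N^{d-2-k}.$$
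Since $\sigma(M)\lesssim1$, (18) follows.

There are at most $q$ fractions with denominator $q$, and $\sum_qq^{-1-\eta/2}(\log2q)^{2r}<\infty$. Summing (18) proves (12), and with it Theorem 2. ∎

## 6. Proof of Proposition 3

**(a)** For a rational metric there are $O(T^2)$ distinct eigenvalues in $[T^2,4T^2]$. By Weyl's law, there are arbitrarily large eigenvalues $N^2$ of multiplicity $\mathcal M\gtrsim N^{d-2}$.

Fix $x_0\in S$ and let $f(x)=\Pi(x,x_0)$. By homogeneity, $f(x_0)=\|f\|_2^2=\mathcal M$ and $\|\nabla f\|_\infty\le N\mathcal M$. Thus $|f|\ge\mathcal M/2$ on $B(x_0,1/(2N))$, and
$$\|f\|_{L^p(S)}\gtrsim\mathcal M^{1/2}N^{-k/p}\|f\|_2\gtrsim N^{\frac{d-2}2-\frac kp}\|f\|_2.$$

**(b)** The leading coefficient $\widehat{\varphi_\lambda}(\lambda)$ is the value of Harish-Chandra's $c$-function at $\lambda+\rho$ [HS]. By the product formula for this function, $\widehat{\varphi_\lambda}(\lambda)\asymp \mathcal D(\lambda)^{-1/2}$. Let $\lambda$ run through the multiples of a regular weight.

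For $(S^2)^3$ and $SU(3)/SO(3)$ we get $d_\lambda\widehat{\varphi_\lambda}(\lambda)\asymp N^{3/2}$. For $S^2\times S^2$ we get $d_\lambda\widehat{\varphi_\lambda}(\lambda)\asymp N$.

For $S^2\times X$, use the leading coefficient in the first factor. In the second factor use a coefficient of size $\gtrsim1/N$; one exists because the $O(N)$ coefficients sum to $1$. This gives $d_\lambda\widehat{\varphi_\lambda}(\mu)\gtrsim N^{1/2}N^{\dim X-2}$.

In each case $\mathcal A(N)\gtrsim N^{d-r-2+2\tau}$. The claim follows from (2).

**(c)** Take $f$ independent of the first $r-4$ variables. By the construction in (a), estimate (1) would imply that all multiplicities on $(S^3)^4$ are $O(N^{10})$.

Each $n\in\mathbb Z^4\cap[T,2T]^4$ contributes $\prod n_j^2\asymp T^8$ to the multiplicity of the eigenvalue $|n|^2-4$. For an odd prime $\ell$, the congruence $|n|^2\equiv0\pmod \ell$ has $\ell^3+\ell^2-\ell$ solutions. So, for odd squarefree $q$, the proportion of these $n$ with $q$ dividing $|n|^2$ tends to
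$$q^{-1}\prod_{\ell\mid q}(1+\ell^{-1}-\ell^{-2})\qquad\text{as }T\to\infty.$$
These points give only $O(T^2/q)$ eigenvalues. Hence some multiplicity is $\gtrsim T^{10}\prod_{\ell\mid q}(1+\ell^{-1}-\ell^{-2})$. The product is unbounded in $q$, a contradiction. ∎

## References

[B1] J. Bourgain, *Eigenfunction bounds for the Laplacian on the $n$-torus*, Int. Math. Res. Not. 1993, 61–66.

[B2] J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I*, Geom. Funct. Anal. 3 (1993), 107–156.

[BGT] N. Burq, P. Gérard, N. Tzvetkov, *Restrictions of the Laplace–Beltrami eigenfunctions to submanifolds*, Duke Math. J. 138 (2007), 445–486.

[BMMP] F. Brumley, S. Marshall, J. Matz, C. Peterson, *Quantum ergodicity in the Benjamini–Schramm limit for locally symmetric spaces*, arXiv:2604.01075.

[He] S. Helgason, *Groups and Geometric Analysis*, Amer. Math. Soc., 2000.

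[HS] G. Heckman, H. Schlichtkrull, *Harmonic Analysis and Special Functions on Symmetric Spaces*, Academic Press, 1994.

[Hu] R. Hu, *$L^p$ norm estimates of eigenfunctions restricted to submanifolds*, Forum Math. 21 (2009), 1021–1052.

[Ko] T. Koornwinder, *Jacobi polynomials II. An analytic proof of the product formula*, SIAM J. Math. Anal. 5 (1974), 125–137.

[Ma] S. Marshall, *$L^p$ norms of higher rank eigenfunctions and bounds for spherical functions*, J. Eur. Math. Soc. 18 (2016), 1437–1493.

[Op] E. Opdam, *Harmonic analysis for certain representations of graded Hecke algebras*, Acta Math. 175 (1995), 75–121.

[So] C. Sogge, *Fourier Integrals in Classical Analysis*, 2nd ed., Cambridge Univ. Press, 2017.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.

[Z1] Y. Zhang, *Bounds of restriction of characters to submanifolds*, arXiv:2402.03178.

[Z2] Y. Zhang, *Restriction of eigenfunctions on products of spheres to submanifolds of maximal flats*, arXiv:2511.14615.

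[Z3] Y. Zhang, *Pointwise character bounds for $\mathrm{SU}(3)$*, arXiv:2604.17589.

[ZZ] C. Zhang, Z. Zhu, *Restriction estimates for toral eigenfunctions and lattice points in spherical regions*, arXiv:2606.08650.
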